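\documentclass[preprint,aip,jcp]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LB}{\mathcal{L}_B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Convergent Quantum Dynamics from Filtered Moments: Application to Confining System-Bath Couplings of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi, Liu, and Dou [J. Chem. Phys. \textbf{162}, 224106 (2025)] showed how to compute all moments of a correlation function when a quantum system couples to a harmonic bath through a polynomial of degree $d$. We determine when such moments suffice, and we give a static method that converges when they do not. For the absorption lineshape of a two-level system with confining coupling, the moments determine the spectrum if and only if $d\le4$. For $d\ge6$, their continued fraction fails on every time interval, at every temperature and coupling strength. Convergence is restored by applying a smooth filter to the initial bath state. The filtered moments obey a closed hierarchy, and a Lanczos closure reaches accuracy $\varepsilon$ at an order that is polynomial in $\log(1/\varepsilon)$. This holds for every finite system and every confining polynomial coupling, provided the spectral density decays at least exponentially. All statements are proved, with constants independent of the number of bath modes.
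\end{abstract}

\maketitle

\section{Introduction}
Much of the spectroscopy of an open quantum system is described by the correlation function
\begin{equation}\label{eq:corr}
C_{AA}(t)=\Tr\big(e^{\im\hat Ht}\hat Ae^{-\im\hat Ht}\hat A\,\hat\sigma_0\otimes\hat\rho_B\big).
\end{equation}
Here $\hat A$ is a Hermitian system operator, $\hat\sigma_0$ is the initial system state, $\hat\rho_B$ is the thermal bath state, and $\hbar=1$. A vibrational environment is modeled by
\begin{equation}\label{eq:H}
\hat H=\hat H_S+\hat H_B+\hat VU(\hat q),\qquad U(q)=\alpha_0+\alpha_1q+\dots+\alpha_dq^d,
\end{equation}
with $\hat H_B=\sum_j\omega_j(\hat p_j^2+\hat q_j^2)/2$ and the collective mode $\hat q=\sum_jc_j\hat q_j$.

Several methods propagate this model in an enlarged space. They include the hierarchical equations of motion \cite{heom} and, for nonlinear $U$, dissipaton and pseudomode formulations \cite{dissipaton,pseudomode}. For linear coupling, rigorous bounds control the effect of discretizing or perturbing the bath \cite{woods,liulu}.

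Memory Kernel Coupling Theory (MKCT) \cite{mkct} instead builds the Mori kernel \cite{mori} from the static moments $\Omega_n=C_{AA}^{(n)}(0)/C_{AA}(0)$. Bi, Liu, and Dou \cite{source} gave a procedure that yields $\Omega_n$ for any polynomial $U$. They closed the theory with an empirically tuned Pad\'e approximant and tested it for $d\le2$. Later work introduced projection-based and continued-fraction closures \cite{stable}, a tensorial version \cite{tensor}, a unit-circle closure \cite{circle}, and a Lanczos implementation \cite{hedou}. A Carleman determinacy criterion has been given for bounded finite truncations \cite{kliu}. To our knowledge, no convergence theorem is available for the untruncated model in Eq.~\eqref{eq:H}.

There is reason for caution. For a Gaussian variable $q$, Berg showed that the law of $|q|^d$ is determined by its moments only when $d\le4$ \cite{berg}. The same borderline growth rate appears in the theory of Stieltjes vectors for semibounded operators \cite{nussbaum,masson}, and indeterminate Krylov chains have recently been discussed for prescribed spectra or Lanczos coefficients \cite{murugan,osun}. These results do not settle the present problem. The bath motion does not commute with $U(\hat q)$, and at nonzero temperature the relevant generator is unbounded in both directions. The latter fact also excludes the usual Lanczos error bounds, which depend on the spectral width \cite{hl}.

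In this article, we introduce filtered moments and prove that they give $C_{AA}(t)$ at a stretched-exponential rate for confining couplings of any degree. We also prove that the unfiltered moments have a sharp threshold: they determine an absorption lineshape for quartic coupling, but not for sextic or higher coupling.

Section~\ref{sec:theory} constructs the filtered hierarchy and proves its error bound. Section~\ref{sec:example} treats the absorption lineshape, and Sec.~\ref{sec:conclusion} discusses the limitations. The longer derivations are in the appendices.

\section{Theory}\label{sec:theory}
\subsection{Model and assumptions}
The system has finite dimension $D$, and the inverse temperature is $0<\beta\le\infty$. Write $W(q)=\hat H_S+\hat VU(q)$. We call the coupling \emph{confining} if the Hermitian matrix $W(q)$ is bounded below uniformly in $q$. This is the case when $\hat V\ge0$, $d$ is even, and $\alpha_d>0$.

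With $J(\omega)=\frac\pi2\sum_jc_j^2\delta(\omega-\omega_j)$, let $\kappa(\dd\omega)=\pi^{-1}J(\omega)\coth(\beta\omega/2)\,\dd\omega$. We rescale $\hat q$ to unit variance and assume that, for some $t_c>0$,
\begin{equation}\label{eq:cutoff}
\int\kappa(\dd\omega)=1,\qquad \int e^{2\omega t_c}\kappa(\dd\omega)\le\Lambda<\infty .
\end{equation}
This covers any finite set of modes, as well as power-law densities with exponential or Gaussian cutoff and finite variance. In particular, it covers the Ohmic density of Ref.~\onlinecite{source}.

We first work with finitely many modes. If the coupling is confining or $d\le2$, then $\hat H$ is a Schr\"odinger operator that is essentially self-adjoint on Schwartz functions \cite{rs}. A continuous $J$ is understood as the limit of finite baths whose measures $\kappa$ converge weakly and satisfy Eq.~\eqref{eq:cutoff} with common $t_c$ and $\Lambda$. Binning $\kappa$ gives such a sequence. We show below that the limit of $C_{AA}(t)$ exists.

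Throughout, $\Gamma$ and $\gamma$ denote large and small positive constants that may change from line to line. They depend only on $W$, $\beta$, $t_c$, $\Lambda$, and the filter exponent $m$ introduced below. The symbol $\lesssim$ hides such a constant.

\subsection{Filtered moments for a polynomial interaction}
\subsubsection{Application of the generator}
Consider Hilbert--Schmidt maps $\Psi$ from the bath space to the total space, and the self-adjoint generator $\G\Psi=\hat H\Psi-\Psi\hat H_B$. We abbreviate $|u\rangle\otimes\hat\rho_B^{1/2}$ by $u$. If $\hat\sigma_0=\sum_iw_i|u_i\rangle\langle u_i|$, then
\begin{equation}\label{eq:two}
C_{AA}(t)=\sum_iw_i\big\langle e^{-\im t\G}u_i,\ \hat A\,e^{-\im t\G}\hat Au_i\big\rangle .
\end{equation}

In the standard thermofield representation \cite{aw,vega}, each mode $j$ is replaced by two modes $\ell$. Their frequencies are $\nu_\ell=\pm\omega_j$ and their weights $g_\ell\ge0$ satisfy $g_\ell^2=c_j^2[\coth(\beta\omega_j/2)\pm1]/4$. The negative frequencies are omitted when $\beta=\infty$. The vector $\hat\rho_B^{1/2}$ becomes the vacuum, in which the coordinates $x_\ell=\hat a_\ell+\hat a_\ell^\dagger$ are independent standard Gaussians. Vectors are thus functions of the $x_\ell$, the vacuum is the function $1$, and
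\begin{equation}\label{eq:G}
\G=\LB+W(q),\qquad \LB=\sum_\ell\nu_\ell\hat a_\ell^\dagger\hat a_\ell=\sum_\ell\nu_\ell\big(x_\ell\partial_{x_\ell}-\partial_{x_\ell}^2\big),\qquad q=\sum_\ell g_\ell x_\ell .
\end{equation}

Define the commuting variables $y_k=\sum_\ell g_\ell\nu_\ell^kx_\ell$, so that $y_0=q$. Their covariances are $\langle y_ky_l\rangle=s_{k+l}$, where
\begin{equation}\label{eq:s}
s_k=\sum_\ell g_\ell^2\nu_\ell^k=\frac1\pi\int_0^\infty\dd\omega\,J(\omega)\,\omega^k\times
\begin{cases}\coth(\beta\omega/2),&k\text{ even},\\ 1,&k\text{ odd}.\end{cases}
\end{equation}
Up to a factor of two, these are the integrals $\eta_k$ and $\theta_k$ of Ref.~\onlinecite{source}. On functions of the $y_k$, the chain rule gives
\begin{equation}\label{eq:hier}
\G=W(y_0)+\sum_{k\ge0}y_{k+1}\partial_k-\sum_{k,l\ge0}s_{k+l+1}\partial_k\partial_l,\qquad \partial_k=\partial/\partial y_k .
\end{equation}
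This is a commuting-variable counterpart of the hierarchy in Ref.~\onlinecite{source}.

The new ingredient is a filter on the collective mode. Fix an even integer $m\ge d/2+1$, and for $R\ge1$ let
\begin{equation}\label{eq:filter}
\chi_R(q)=\frac{\int_{-R}^{R}e^{-(q-v)^m}\dd v}{\int_{-\infty}^{\infty}e^{-v^m}\dd v}.
\end{equation}
We have $0\le\chi_R\le1$, and $1-\chi_R\lesssim e^{-R^2/4}$ for $|q|\le R/2$. The event $|q|>R/2$ has probability at most $2e^{-R^2/8}$. Hence, in the Hilbert-space norm,
\begin{equation}\label{eq:filtererr}
\|1-\chi_R\|\lesssim e^{-R^2/16}.
\end{equation}
The filter acts on the initial vector and leaves the Hamiltonian unchanged. By unitarity, the error it causes does not grow with time.

Let $\chi$ stand for either $\chi_R$ or $1$. Equation~\eqref{eq:hier} shows that the hierarchy closes on terms of the form
\begin{equation}\label{eq:terms}
\G^n(\chi u)=\sum u'\,\chi^{(j)}(q)\,q^i\,y_{k_1}\cdots y_{k_r},
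\end{equation}
where the $u'$ are system vectors, $j\le2n$, $i\le dn$, every $k_a\ge1$, and $k_1+\dots+k_r\le n$. The number of distinct terms is independent of the number of modes.

\subsubsection{Evaluation and growth of the moments}
The \emph{filtered moments} are
\begin{equation}\label{eq:fm}
\big\langle\G^j\chi u,\ \hat O\,\G^l\chi u'\big\rangle,\qquad \hat O\in\{1,\hat A\}.
\end{equation}
Conditional on $q$, the $y_k$ are Gaussian with means $s_kq$ and covariances $s_{k+l}-s_ks_l$. Wick's theorem therefore reduces Eq.~\eqref{eq:fm} to polynomials in the $s_k$ and the one-dimensional integrals $\int q^i\chi^{(j)}\chi^{(l)}e^{-q^2/2}\dd q$. For $\chi=1$, differentiating Eq.~\eqref{eq:two} expresses $\Omega_n$ as a binomial sum of these moments.

The filter slows the growth of the moments, as shown in Appendix~\ref{app:growth}.
\begin{lemma}\label{lem:growth}
For a unit system vector $u$ and all $n\ge1$, we have $\|\G^n\chi u\|\le M_n^n$ with
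\begin{equation}\label{eq:M}
M_n=\begin{cases}\Gamma\,(n+n^{d/2}),&\chi=1,\\ \Gamma\,(R^d+n^{2-2/m}),&\chi=\chi_R.\end{cases}
\end{equation}
\end{lemma}

We also need to control negative frequencies. For a confining coupling, add a constant to $W$ so that $W\ge0$. This changes neither $C_{AA}$ nor its approximation below. Then
\begin{equation}\label{eq:left}
\|e^{-b\G}\chi u\|\le\sqrt D\qquad\text{for finite } b \text{ with } 0<b\le\beta/2 .
\end{equation}
For $\beta=\infty$, this follows from $\G\ge0$. For finite $\beta$, we use the cancellation behind the quantum Jarzynski equality \cite{tlh}. Let $|E\rangle$ and $|\epsilon\rangle$ run over eigenbases of $\hat H$ and $\hat H_B$, and let $Z_B=\Tr e^{-\beta\hat H_B}$. Then
\[
\|e^{-\beta\G/2}\chi u\|^2=\sum_{E,\epsilon}e^{-\beta(E-\epsilon)}\,\frac{e^{-\beta\epsilon}}{Z_B}\,\big|\langle E|\chi(\hat q)|u,\epsilon\rangle\big|^2\le\frac{\Tr e^{-\beta\hat H}}{Z_B}\le D .
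\]
The last step uses $\hat H\ge\hat H_B$ and the min--max principle. H\"older's inequality gives the smaller values of $b$.

\subsection{Convergence of the Lanczos closure}
For a seed vector $\psi$, let $\G_N$ be the compression of $\G$ to the span of $\psi,\G\psi,\dots,\G^{N-1}\psi$. The Lanczos approximation \cite{parklight} is
\begin{equation}\label{eq:lanczos}
\psi_N(t)=e^{-\im t\G_N}\psi=\sum_{j=0}^{N-1}\big[\exp(-\im t\,\mathsf H_0^{-1}\mathsf H_1)\big]_{j0}\,\G^j\psi,
\end{equation}
where $(\mathsf H_a)_{jl}=\langle\psi,\G^{j+l+a}\psi\rangle$ for $0\le j,l<N$. If the span becomes invariant at a lower order, we stop there, and the result is exact. Applying Eq.~\eqref{eq:lanczos} to both vectors in Eq.~\eqref{eq:two} defines
\begin{equation}\label{eq:CN}
C_N(t)=\sum_iw_i\big\langle(\chi u_i)_N(t),\ \hat A\,(\chi\hat Au_i)_N(t)\big\rangle .
\end{equation}
It involves only the moments in Eq.~\eqref{eq:fm} with $j+l\le2N-1$.

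The following estimate, derived in Appendix~\ref{app:lanczos}, does not require a bounded or semibounded generator.
\begin{lemma}\label{lem:lanczos}
Let $\G$ be any self-adjoint operator and $\|\psi\|\le1$. Suppose that $\|e^{-b\G}\psi\|\le B$ for some $b>0$ and $B\ge1$, and that $\|\G^n\psi\|\le M_n^n$ with $M_n\ge n/b$ for all $n\ge1$. Define
\begin{equation}\label{eq:S}
S_N=\sum_{k=1}^N\ \max_{k\le n\le N}\frac{n}{M_n},\qquad \Theta=b^2e^{\pi T/b}.
\end{equation}
If an integer $p\ge1$ satisfies $S_N\ge2e^{4+2\pi}\,\Theta M_p$, then $\|e^{-\im t\G}\psi-\psi_N(t)\|\le6Be^{-p}$ for all $|t|\le T$.
\end{lemma}

Combining the two lemmas gives our main result.
\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{eq:cutoff}, for a finite or continuous bath. Let $T>0$, let $p\ge1$ be an integer, and define $\Theta$ by Eq.~\eqref{eq:S} with $b=\min\{\beta/2,\max(T,1)\}$. Then
\begin{equation}\label{eq:main}
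\max_{|t|\le T}|C_{AA}(t)-C_N(t)|\le\Gamma\|\hat A\|^2e^{-p}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $d\le2$, $\chi=1$, and $N\ge\Gamma e^{\Gamma T}p$;
\item[(b)] the coupling is confining, $d=4$, $\chi=1$, and $N\ge\exp(\Gamma\Theta p^2)$;
\item[(c)] the coupling is confining, $d\ge4$, $\chi=\chi_R$ with $R=4\sqrt p$, and $N\ge\Gamma\,\Theta^{m/2}p^{md/4}$.
\end{enumerate}
\end{theorem}

\emph{Proof.} Take a finite bath first. Both the exact and the Lanczos evolutions preserve norms. Once Lemma~\ref{lem:lanczos} applies, the left side of Eq.~\eqref{eq:main} is therefore at most $2\|\hat A\|^2(6Be^{-p}+\|1-\chi\|)$. By Eq.~\eqref{eq:filtererr}, the last term is $\lesssim e^{-p}$. It remains to check the condition on $S_N$.

In case (a), $\|\G^nu\|\le(\Gamma n)^n$. We apply Lemma~\ref{lem:lanczos} with the width $b'=1/(2e\Gamma)$ in place of $b$. The exponential series gives $\|e^{-b'\G}u\|\le2$. With $M_n=n/b'$ we have $S_N=Nb'$, and the condition becomes $N\ge2e^{4+2\pi}e^{\pi T/b'}p$.

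In cases (b) and (c), Eq.~\eqref{eq:left} gives $B=\sqrt D$. Since $b\ge\min(\beta/2,1)$, we can enlarge $\Gamma$ in Eq.~\eqref{eq:M} so that $M_n\ge n/b$. In case (b), $M_n=\Gamma n^2$ and $S_N\ge\gamma\log N$, which suffices.

In case (c), $M_p\lesssim p^{d/2}$. The assumed size of $N$ also gives $R^d\lesssim N^{2/m}\le N^{2-2/m}$. Hence
\[
S_N\ge N^2/M_N\ge\gamma N^{2/m}\ge2e^{4+2\pi}\Theta M_p .
\]

Finally, take a sequence of finite baths that approaches a continuous $J$. Each $s_k$ converges by Eq.~\eqref{eq:cutoff}, and so does each filtered moment. If the limiting matrices $\mathsf H_0$ are nonsingular, $C_N$ converges uniformly on $[-T,T]$. If one of them is singular, the Lanczos residual at the last nonsingular order tends to zero. Duhamel's formula then shows that stopping at that order is exact in the limit. In both situations, the uniform bound for finite baths, with $p$ arbitrary, makes $C_{AA}$ a Cauchy sequence on $[-T,T]$. Its limit depends only on the limiting $s_k$ and obeys Eq.~\eqref{eq:main}. \hfill$\square$

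\subsection{Workflow and comments}
For a target error of order $e^{-p}$, the calculation has four steps.
\begin{enumerate}
\item Compute the bath integrals $s_k$ from Eq.~\eqref{eq:s}.
\item Set $\chi=1$ if $d\le2$. Otherwise set $\chi=\chi_R$ with $R=4\sqrt p$.
\item Generate Eq.~\eqref{eq:terms} and evaluate the moments in Eq.~\eqref{eq:fm}.
\item Form $C_N(t)$ from Eqs.~\eqref{eq:lanczos} and \eqref{eq:CN}.
\end{enumerate}
No pair of Pad\'e orders has to be selected, since every sufficiently large $N$ works. The approximation has no growing modes, because $|C_N(t)|\le\|\hat A\|^2$ for all $t$.

At zero temperature, $\Theta\le e^\pi\max(1,T^2)$, so the order in case (c) is polynomial in both $T$ and $\log(1/\varepsilon)$. At finite $\beta$, the same is true for $T\le\beta/2$. At later times, $\Theta$ grows as $e^{2\pi T/\beta}$.

For $d\le2$, Lemma~\ref{lem:growth} and Eq.~\eqref{eq:two} give $|C_{AA}^{(n)}(t)|\le\|\hat A\|^2(\Gamma n)^n$ for all real $t$. Thus $C_{AA}$ is analytic in a strip, and the ordinary moments $\Omega_n$ already determine it. This justifies the premise of MKCT for all the models tested in Ref.~\onlinecite{source}.

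\section{Analytical Example}\label{sec:example}
We now consider the absorption model that Ref.~\onlinecite{source} studied with quadratic coupling:
\begin{equation}\label{eq:abs}
\hat H_S=\omega_{eg}|1\rangle\langle1|,\qquad \hat V=|1\rangle\langle1|,\qquad \hat\sigma_0=|0\rangle\langle0|,\qquad \hat A=\hat\sigma_x .
\end{equation}
We absorb $\omega_{eg}$ into $\alpha_0$, and from now on $\G$ denotes the excited-state block $\LB+U(q)$. Equation~\eqref{eq:two} becomes
\begin{equation}\label{eq:mu}
C_{AA}(t)=\langle1,e^{-\im t\G}1\rangle=\int e^{-\im t\lambda}\mu(\dd\lambda),\qquad \Omega_n=(-\im)^n\int\lambda^n\mu(\dd\lambda),
\end{equation}
where $1$ is the bath vacuum and the probability measure $\mu$ is the absorption lineshape. For a continuous bath, $\mu$ is the weak limit supplied by Theorem~\ref{thm:main}. Its moments are the limits of the finite-bath moments, by Lemma~\ref{lem:growth}.

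Without the filter, $C_N$ is the Fourier transform of the $N$-point Gauss quadrature $\mu_N$ of $\mu$. Its Laplace transform is the $N$-level Mori continued fraction built from $\Omega_1,\dots,\Omega_{2N-1}$, without a terminator. We call $\mu$ \emph{determinate} if no other positive measure on $\mathbb R$ has the same moments.

\begin{theorem}\label{thm:threshold}
For the model in Eq.~\eqref{eq:abs}, let $d\ge2$ be even and $\alpha_d>0$, with arbitrary lower coefficients. Let the bath satisfy Eq.~\eqref{eq:cutoff} at any $0<\beta\le\infty$. Then $\mu$ is determinate if and only if $d\le4$. For $d\le4$, the unfiltered $C_N$ converges to $C_{AA}$ uniformly on bounded intervals. For $d\ge6$, it satisfies
\begin{equation}\label{eq:fail}
\liminf_{N\to\infty}\ \max_{0\le t\le T}|C_N(t)-C_{AA}(t)|>0\qquad\text{for every }T>0 .
\end{equation}
\end{theorem}

\subsection{Absorption with quadratic and quartic interaction}
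Convergence for $d\le4$ is contained in Theorem~\ref{thm:main}. For determinacy we use the criterion of M.~Riesz: $\mu$ is determinate if and only if polynomials are dense in $L^2((1+\lambda^2)\mu)$ \cite{akhiezer,simon}.

Apply Lemma~\ref{lem:lanczos} to multiplication by $\lambda$ in that space, with a normalized constant as the seed. Lemma~\ref{lem:growth} gives $M_n\lesssim n^2$, so $S_N\to\infty$. Equation~\eqref{eq:left} gives the exponential bound, with $b$ halved to absorb the factor $1+\lambda^2$. Both bounds survive the weak limit. Every function $e^{-\im t\lambda}$ is therefore a limit of polynomials. These functions span a dense subspace, so $\mu$ is determinate.

\subsection{Absorption with sextic and higher interaction}
The failure for $d\ge6$ comes from the blue wing of the lineshape. We prove the following local bound in Appendix~\ref{app:tail}.
\begin{lemma}\label{lem:tail}
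Under the assumptions of Theorem~\ref{thm:threshold} with $d\ge6$, for all sufficiently large $E$,
\begin{equation}\label{eq:tail}
\mu\big(\{\lambda:\ |\lambda-E|\le\Gamma E^{1-11/(5d)}\}\big)\ge\exp(-\Gamma E^{2/d}).
\end{equation}
\end{lemma}
The idea is that high powers of $\G$ probe large values of $q$, where the bath motion is a small correction to $U(q)$. Appendix~\ref{app:indet} deduces indeterminacy and Eq.~\eqref{eq:fail} from this bound, which completes the proof of Theorem~\ref{thm:threshold}.

Infinitely many positive lineshapes thus share all the moments of the physical one, however small $\alpha_d$ is. At zero temperature, the failure can pass a numerical convergence test. There $\mu$ lives on a half-line, and the whole sequence $\mu_N$ converges to the discrete Friedrichs solution of the moment problem \cite{simon}. The functions $C_N$ then converge, but by Eq.~\eqref{eq:fail} their limit is wrong.

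The filter removes this obstruction. For sextic coupling we may take $m=4$, and Theorem~\ref{thm:main}(c) gives accuracy $\varepsilon$ at order $N=O(\Theta^2\log^6(1/\varepsilon))$. For quartic coupling, the same choice gives $N=O(\Theta^2\log^4(1/\varepsilon))$.

\section{Conclusions}\label{sec:conclusion}
We have given a static moment method with a proven error bound for confining polynomial couplings of any degree. It applies to any finite system, at any temperature and coupling strength. Its only additional inputs are one-dimensional integrals of a known filter. For the absorption lineshape, we have also located the exact range of the unfiltered moments: they determine the spectrum up to degree four and no further.

Several limitations remain. The bounds assume exact arithmetic, and the Hankel matrices in Eq.~\eqref{eq:lanczos} are ill-conditioned. The constants and exponents have not been optimized, and we report no numerical tests. Theorem~\ref{thm:threshold} does not estimate the size of the unfiltered error, which may be very small at weak coupling. Nor does it exclude that a particular resummation, such as the time-domain Pad\'e approximant of Ref.~\onlinecite{source}, happens to select the physical solution. It shows that the moments and positivity alone cannot make that selection.

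Finally, we have not treated Drude--Lorentz densities, correlated initial states, or nonconfining couplings with $d\ge3$. Lemma~\ref{lem:lanczos} does not refer to a harmonic bath, and it may be useful for other unbounded generators.

\appendix
\section{Derivation of the growth bound Eq.~\eqref{eq:M}}\label{app:growth}
Let $\zeta_k=k!/t_c^k$. Equation~\eqref{eq:cutoff} gives $|s_k|\le\Lambda k!/(2t_c)^k$. Since $(k+l)!\le2^{k+l}k!\,l!$,
\begin{equation}\label{eq:sb}
|s_{k+l+1}|\lesssim(k+l+1)\,\zeta_k\zeta_l,\qquad s_{2k}^{1/2}\le\Lambda^{1/2}\zeta_k .
\end{equation}

Fix $n$. For $\chi=\chi_R$, set $X=R+n^{1/m}$ and $Y=n^{1-1/m}$. For $\chi=1$, set $X=Y=\sqrt n$. In both cases $n/X\le Y$ and $\sqrt n\le Y$. Assign to a term of Eq.~\eqref{eq:terms} the weight
\begin{equation}\label{eq:weight}
\|u'\|\;Y^jX^i\prod_{a=1}^r\big(\sqrt n\,\zeta_{k_a}\big),
\end{equation}
and to a sum of terms the sum of their weights.

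During the first $n$ applications of $\G$, we have $i\le dn$ and $r\le\sum_ak_a\le n$. One derivative $\partial_0$ multiplies the weight by at most $Y+dn/X\lesssim Y$. By Eq.~\eqref{eq:sb}, the pieces of Eq.~\eqref{eq:hier} therefore multiply it by at most a constant times the following factors:
\begin{align*}
W(q)&:\quad X^d,\\
y_1\partial_0\ \text{ and }\ s_1\partial_0^2&:\quad Y^2,\\
\textstyle\sum_{k\ge1}y_{k+1}\partial_k&:\quad \textstyle\sum_a(k_a+1)\le2n,\\
\textstyle\sum_{k\ge1}s_{k+1}\partial_k\partial_0&:\quad \textstyle Yn^{-1/2}\sum_a(k_a+1)\le2Y\sqrt n,\\
\textstyle\sum_{k,l\ge1}s_{k+l+1}\partial_k\partial_l&:\quad \textstyle n^{-1}\sum_{a\ne a'}(k_a+k_{a'}+1)\le3n .
\end{align*}
The total weight of $\G^n\chi u$ is thus at most $[\Gamma(X^d+Y^2)]^n$.

We next show that the norm of each term is at most $\Gamma^n$ times its weight. H\"older's inequality and the Gaussian bound $\|y_k\|_{L^{2r}}\le(2rs_{2k})^{1/2}$ give
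\[
\|y_{k_1}\cdots y_{k_r}\|\le\Gamma^n\prod_a\big(\sqrt n\,\zeta_{k_a}\big).
\]
For $\chi=1$, the same argument includes the $i\le dn$ factors of $q=y_0$, and we are done. For $\chi=\chi_R$, it suffices to prove
\begin{equation}\label{eq:chib}
\sup_q|q^i\chi_R^{(j)}(q)|\le\Gamma^nX^iY^j\qquad(i\le dn,\ j\le2n).
\end{equation}

For real $v$ and complex $z$, Young's inequality gives $|(v+z)^m-v^m|\le v^m/2+\Gamma|z|^m$. Cauchy's estimate on the circle $|z|=n^{1/m}$, with $j!\le(2n)^j$, then yields
\[
|\partial_v^je^{-v^m}|\le\Gamma^nY^je^{-v^m/2}.
\]
Young's inequality also gives
\[
(R+|v|)^i\le X^i\exp\big(d\,n^{1-1/m}|v|\big)\le\Gamma^nX^ie^{v^m/4}.
\]
By Eq.~\eqref{eq:filter}, $|q^i\chi_R^{(j)}(q)|\lesssim\int(R+|v|)^i|\partial_v^je^{-v^m}|\,\dd v$, and Eq.~\eqref{eq:chib} follows.

We may therefore take $M_n=\Gamma(X^d+Y^2)$. Since $m\ge d/2+1$ implies $d/m\le2-2/m$, this gives Eq.~\eqref{eq:M}.

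\section{Derivation of the Lanczos error bound}\label{app:lanczos}
The argument adapts the harmonic-measure method from the theory of quasi-analytic functions \cite{koosis}. Let $\mu$ and $\mu_N$ be the spectral measures of $\psi$ for $\G$ and $\G_N$. We have $\G_N^n\psi=\G^n\psi$ for $n<N$, and $\|\G_N^n\psi\|\le M_n^n$ for $n\le N$. The measure $\mu_N$ is the Gauss quadrature of $\mu$, which is exact through degree $2N-1$.

The even derivatives of $e^{-2b\lambda}$ are positive. This function therefore lies above its Hermite interpolant of degree $2N-1$ at the $N$ quadrature nodes. Integrating the interpolant gives $\|e^{-b\G_N}\psi\|\le\|e^{-b\G}\psi\|\le B$. It follows that
\[
\Xi(z)=e^{-\im z\G}\psi-e^{-\im z\G_N}\psi,\qquad z=t-\im\tau,
\]
is analytic for $0<\tau<b$, continuous on the closed strip, and bounded there by $2B$.

\emph{Short real times.} For $n\le N$, Taylor's theorem gives $\|\Xi(t)\|\le2(e|t|M_n/n)^n$. Let $n(t)$ be the largest $n\le N$ with $e^2|t|M_n\le n$, or zero if there is none. Then $\|\Xi(t)\|\le2Be^{-n(t)}$. The function $n(t)$ vanishes for $|t|>b$, and Eq.~\eqref{eq:S} gives $\int n(t)\,\dd t=2e^{-2}S_N$.

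\emph{Complex times.} The function $\log(\|\Xi\|/2B)$ is subharmonic and nonpositive in the strip. It is therefore bounded by the Poisson integral of $-n(t')$ over the real axis. For $\tau\le b/2$, the Poisson kernel satisfies
\[
\frac1{2b}\,\frac{\sin(\pi\tau/b)}{\cosh[\pi(t-t')/b]-\cos(\pi\tau/b)}\ge\frac{\tau}{b^2}\,e^{-\pi|t-t'|/b}.
\]
For $|t|\le T+b$ and $0<\tau\le b/2$, the hypothesis on $S_N$ now gives
\begin{equation}\label{eq:interior}
\|\Xi(t-\im\tau)\|\le2B\exp\big(-2e^{-2-2\pi}\tau S_N/\Theta\big)\le2B\exp(-4e^2\tau M_p).
\end{equation}

\emph{Return to the real axis.} The hypothesis implies $p\le N$, because $S_N\le Nb$ and $\Theta M_p\ge bp$. Let $\delta=p/(e^2M_p)\le b/e^2$ and $|t|\le T$. We expand $\Xi(t)$ in a Taylor polynomial of degree $p-1$ about $t-\im\delta$.

On the circle of radius $\delta/2$ about that point, Eq.~\eqref{eq:interior} gives $\|\Xi\|\le2Be^{-2p}$. By Cauchy's estimate, the Taylor polynomial has norm at most $2^p\cdot2Be^{-2p}\le2Be^{-p}$.

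For the remainder, note that $|\lambda|^pe^{-\tau\lambda}\le(2p/eb)^pe^{-b\lambda}$ when $\lambda<0$ and $\tau\le b/2$. For $\lambda\ge0$, the left side is at most $\lambda^p$. Hence $\|\Xi^{(p)}(t-\im\tau)\|\le4BM_p^p$. The remainder is then at most $4B(\delta M_p)^p/p!\le4Be^{-p}$. Adding the two contributions proves Lemma~\ref{lem:lanczos}.

\section{Derivation of the tail bound Eq.~\eqref{eq:tail}}\label{app:tail}
We prove the bound for finite baths with uniform constants. A lower bound on the mass of a closed interval survives weak limits, so the continuous case follows.

By the symmetry $x_\ell\to-x_\ell$, we may assume $\alpha_{d-1}\ge0$. Define $\tilde U(q)=1+\sum_k|\alpha_k|q^k$, so that $\tilde U(q)/U(q)=1+O(q^{-2})$ as $q\to+\infty$. Let $\phi$ be the standard Gaussian density, and let $\mathcal U_n=\|\tilde U(|q|)^n\|$. Gaussian moments give $\mathcal U_n^{1/n}\ge\gamma n^{d/2}$.

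\emph{Step 1: high powers are nearly static.} We claim that
\begin{equation}\label{eq:static}
\|\G^n1-U^n\|\lesssim n^{2-d/2}\,\mathcal U_n .
\end{equation}
Expand $(\LB+U)^n$ into words, and consider a word with $j\ge1$ factors $\LB$. In the occupation-number basis, $q$ has nonnegative matrix elements, so $U(q)$ is dominated entrywise by $\tilde U(q)$. The diagonal operator $\LB$ is dominated by $\epsilon^{-1}e^{\epsilon\mathcal M}$, where $\mathcal M=\sum_\ell|\nu_\ell|\hat a_\ell^\dagger\hat a_\ell$ and $\epsilon=t_c/n$.

Move all the exponentials to the right, where they leave the vacuum unchanged. Each conjugated factor of $q$ is dominated entrywise by $q'=\sum_\ell g_\ell e^{j\epsilon|\nu_\ell|}x_\ell$. By Jensen's inequality, $q'$ has variance at most $\Lambda^{j/n}$. The word applied to the vacuum thus has norm at most
\[
\epsilon^{-j}\|\tilde U(|q'|)^{n-j}\|\le\big(n\Lambda^{d/2}/t_c\big)^j\,\mathcal U_n^{1-j/n}\le(\Gamma n^{1-d/2})^j\,\mathcal U_n .
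\]
Summing over words gives $[(1+\Gamma n^{1-d/2})^n-1]\,\mathcal U_n$, which proves Eq.~\eqref{eq:static}.

\emph{Step 2: choice of the power.} Write $E=U(\xi)$ with $\xi$ large and positive, and set
\[
n=\Big\lfloor\frac{\xi\tilde U(\xi)}{2\tilde U'(\xi)}\Big\rfloor\sim\frac{\xi^2}{2d},\qquad Z^2=E^{2n}\phi(\xi).
\]
The function $2n\log\tilde U(q)-q^2/2$ has derivative $O(1/\xi)$ at $q=\xi$. Its second derivative is at most $-1$ beyond a fixed $q_0$, because $\log\tilde U$ is eventually concave. In addition, $[\tilde U(\xi)/E]^{2n}=O(1)$. Using the monotonicity of $\tilde U$ on $[0,q_0]$, we obtain
\[
\tilde U(q)^{2n}\phi(q)\lesssim Z^2e^{-(q-\xi)^2/5}\qquad(q\ge0).
\]
Consequently, for each fixed real $j$,
\begin{equation}\label{eq:laplace}
\big\|(1+|q|)^j\,\tilde U(|q|)^n\big\|\lesssim\xi^jZ .
\end{equation}

\emph{Step 3: comparison of spectral windows.} Let $h(y)=(1-y^2)e^{-y^2}$. This function lies below the indicator of $[-1,1]$ and has integral $\sqrt\pi/2$. Set $\delta=\xi^{-6/5}$, $\Delta=\delta U'(\xi)$, and $h_E(\lambda)=h((\lambda-E)/\Delta)$. Then
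\begin{equation}\label{eq:window}
(E+\Delta)^{2n}\mu([E-\Delta,E+\Delta])\ge\langle\G^n1,h_E(\G)\,\G^n1\rangle .
\end{equation}
By Eqs.~\eqref{eq:static} and \eqref{eq:laplace}, replacing $\G^n1$ by $U^n$ on the right costs $O(\xi^{4-d})Z^2$.

Next we replace $h_E(\G)$ by $h_E(U)$. For a function $f(q)$, Eq.~\eqref{eq:hier} gives $\LB f=y_1f'-s_1f''$. The conditional mean of $y_1^2$ given $q$ is $s_2-s_1^2+s_1^2q^2$, so
\[
\|\LB f\|\lesssim\|(1+|q|)f'\|+\|f''\| .
\]
Take $f_t=e^{-\im tU}U^n$, and let $w=n/(1+|q|)+|t|(1+|q|)^{d-1}$. Differentiation gives $|f_t'|\lesssim w\,\tilde U(|q|)^n$ and $|f_t''|\lesssim w^2\tilde U(|q|)^n$. By Eq.~\eqref{eq:laplace}, $\|\LB f_t\|\lesssim(\xi+|t|\xi^{d-1})^2Z$. Duhamel's formula at $t=r/\Delta$ therefore yields
\[
\big\|(e^{-\im t\G}-e^{-\im tU})U^n\big\|\lesssim(1+|r|)^3\,\delta^{-3}\xi^{1-d}Z .
\]
Integrating over $r$ against the rapidly decaying Fourier transform of $h$ shows that this replacement costs $O(\delta^{-3}\xi^{1-d})Z^2$. For $d\ge6$, the two costs are $O(\xi^{-2})Z^2$ and $O(\xi^{-7/5})Z^2$. Both are $o(\delta)Z^2$.

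\emph{Step 4: the static integral.} It remains to estimate $\int h_E(U)\,U^{2n}\phi\,\dd q$. The equation $U(q)=E$ has two real roots, $\xi$ and $\xi_-=-\xi+O(1)$, and $|U'(\xi_-)|/U'(\xi)\to1$.

At distances greater than $1/\xi$ from both roots, $|U-E|/\Delta\ge\gamma\xi^{1/5}$. That region contributes $O(e^{-\gamma\xi^{2/5}})Z^2$.

Within distance $1/\xi$ of a root $q_*$, the logarithmic derivative of $U^{2n}\phi$ is $O(\xi)$. Substitute $q=q_*+\delta y$ and use $\xi\delta\to0$. By dominated convergence, the root contributes $\delta\,[\sqrt\pi/2+o(1)]\,E^{2n}\phi(q_*)$. Both contributions are positive for large $\xi$.

The right side of Eq.~\eqref{eq:window} is thus at least $\delta Z^2/2$. Since $n\Delta/E=O(\xi^{-1/5})$, we obtain $\mu([E-\Delta,E+\Delta])\ge e^{-\xi^2}$ for large $\xi$. Finally, $\xi\lesssim E^{1/d}$ and $\Delta\lesssim E^{1-11/(5d)}$, which proves Lemma~\ref{lem:tail}.

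\section{Indeterminacy and failure of the continued fraction}\label{app:indet}
\emph{Indeterminacy.} We interpolate on a sparse set of frequencies, an idea that goes back to Hamburger and de Branges \cite{akhiezer,debranges}. Let $\rho=21/(10d)$, so that $2/d<\rho<11/(5d)<1/2$. Define
\[
I_k=\big[(k-\tfrac14)^{1/\rho},\ (k+\tfrac14)^{1/\rho}\big].
\]
For $k\ge k_0$, the interval $I_k$ contains the window of Lemma~\ref{lem:tail} at $E=k^{1/\rho}$. Hence $\mu(I_k)\ge\exp(-\Gamma k^{20/21})$.

Given a polynomial $Q$, choose $\lambda_k=v_k^{1/\rho}\in I_k$ to minimize $|Q|$ on $I_k$. Then
\begin{equation}\label{eq:nodes}
|Q(\lambda_k)|\le\exp(\Gamma k^{20/21})\,\|Q\|_{L^2(\mu)} .
\end{equation}
Let $F(z)=\prod_{k\ge k_0}(1-z/\lambda_k)$. The function $u\mapsto\log|1-(v/u)^{1/\rho}|$ is monotone on each side of $u=v$, and its integral over $(0,\infty)$ is $\pi v\cot\pi\rho$. Comparing the sum with the integral gives
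\begin{equation}\label{eq:product}
\sum_{k\ge k_0:\ |v_k-v|\ge1/4}\log\big|1-(v/v_k)^{1/\rho}\big|=\pi v\cot\pi\rho+O(\log v).
\end{equation}
The error comes from a bounded number of terms near $u=0$ and $u=v$, and it is uniform in the choice of the $v_k$.

Since $\cot\pi\rho>0$, taking $v=v_k$ gives $|F'(\lambda_k)|\ge\gamma e^{\gamma k}$. Taking $v=k+\frac12$ and using $|F(z)|\ge|F(|z|)|$ gives the same lower bound for $|F|$ on the circles $|z|=(k+\frac12)^{1/\rho}$. The residue theorem on these circles yields
\[
Q(z)=\sum_{k\ge k_0}\frac{Q(\lambda_k)\,F(z)}{F'(\lambda_k)(z-\lambda_k)} .
\]
Now $|F(z)/(z-\lambda_k)|\lesssim\prod_j(1+|z|/\lambda_j)\le e^{\Gamma|z|^\rho}$. Together with Eq.~\eqref{eq:nodes}, this gives
\begin{equation}\label{eq:bpe}
|Q(z)|\le\Gamma e^{\Gamma|z|^\rho}\,\|Q\|_{L^2(\mu)}\qquad\text{for all polynomials }Q\text{ and all }z\in\mathbb C .
\end{equation}

The orthonormal polynomials $P_j$ of $\mu$ therefore satisfy $\sum_j|P_j(z)|^2<\infty$ for all $z$. By Hamburger's criterion, convergence at one nonreal point is equivalent to indeterminacy, and the series then converges uniformly on compact sets \cite{akhiezer,simon}.

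\emph{Failure on every interval.} Suppose that $C_N\to C_{AA}$ uniformly on $[0,T]$ along a subsequence. Each derivative of $C_N$ is bounded uniformly for large $N$ by a moment of $\mu$. All derivatives therefore converge as well. Fix $t\in[0,T]$. Then
\[
f_j^{N}=\int P_j(\lambda)e^{-\im t\lambda}\mu_N(\dd\lambda)=P_j(\im\partial_t)C_N(t)\ \longrightarrow\ f_j=\int P_j(\lambda)e^{-\im t\lambda}\mu(\dd\lambda).
\]
The polynomials $P_0,\dots,P_{N-1}$ form an orthonormal basis of $L^2(\mu_N)$, so $\sum_{j<N}|f_j^N|^2=1$.

Split the integral at $|\lambda|=\lambda_0$. Minkowski's inequality on the inner part and Bessel's inequality on the outer part give
\[
\Big(\sum_{j_0\le j<N}|f_j^N|^2\Big)^{1/2}\le\max_{|\lambda|\le\lambda_0}\Big(\sum_{j\ge j_0}P_j(\lambda)^2\Big)^{1/2}+\frac{|\Omega_2|^{1/2}}{\lambda_0}.
\]
The right side is independent of $N$, and it can be made arbitrarily small by choosing first $\lambda_0$ and then $j_0$. Hence $\sum_j|f_j|^2=1$, which means that $e^{-\im t\lambda}$ is a limit of polynomials in $L^2(\mu)$.

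By Eq.~\eqref{eq:bpe}, these polynomials converge to an entire function $f$ of order at most $\rho$. It equals $e^{-\im t\lambda}$ on the support of $\mu$. The entire function $f(z)\overline{f(\bar z)}-1$ then has order at most $\rho$ and vanishes on that support.

By Lemma~\ref{lem:tail}, the support contains at least $\gamma E^{11/(5d)}$ points in $[0,E]$ for large $E$. Since $11/(5d)>\rho$, Jensen's formula forces $f(z)\overline{f(\bar z)}\equiv1$. Thus $f$ has no zeros, and Hadamard's theorem shows that it is constant.

We conclude that $e^{-\im t\lambda}$ is constant on the support of $\mu$ for every $t\in[0,T]$. This is impossible, because the support has more than one point. Equation~\eqref{eq:fail} follows.

\begin{thebibliography}{99}
\bibitem{heom} Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. \textbf{58}, 101 (1989).
\bibitem{dissipaton} Y. Su and Y. Wang, arXiv:2609.24603 (2026).
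\bibitem{pseudomode} C. Zhang, N. Lambert, X.-Q. Li, M. Cirio, and P. Liang, arXiv:2502.18707 (2025).
\bibitem{woods} M. P. Woods, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. \textbf{115}, 130401 (2015).
\bibitem{liulu} K. Liu and J. Lu, arXiv:2408.04009 (2024).
\bibitem{mkct} W. Liu, Y. Su, Y. Wang, and W. Dou, Phys. Rev. Lett. \textbf{135}, 148001 (2025).
\bibitem{mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965); \textbf{34}, 399 (1965).
\bibitem{source} R.-H. Bi, W. Liu, and W. Dou, J. Chem. Phys. \textbf{162}, 224106 (2025); arXiv:2504.00649.
\bibitem{stable} W. Liu, R.-H. Bi, Y. Su, L. Xu, Z. Zhou, Y. Wang, and W. Dou, J. Chem. Phys. \textbf{164}, 174118 (2026); see also arXiv:2602.10629.
\bibitem{tensor} R.-H. Bi, W. Liu, and W. Dou, arXiv:2603.01458 (2026).
\bibitem{circle} Y. Su and Y. Wang, arXiv:2606.28894 (2026).
\bibitem{hedou} X. He and W. Dou, arXiv:2610.04315 (2026).
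\bibitem{kliu} K. Liu, arXiv:2604.17058 (2026).
\bibitem{berg} C. Berg, Ann. Probab. \textbf{16}, 910 (1988).
\bibitem{nussbaum} A. E. Nussbaum, Ark. Mat. \textbf{6}, 179 (1965).
\bibitem{masson} D. Masson and W. K. McClary, J. Funct. Anal. \textbf{10}, 19 (1972).
\bibitem{murugan} J. Murugan, H. J. R. Van Zyl, and M. Watanabe, arXiv:2608.07258 (2026).
\bibitem{osun} T. J. Osunmusanmi, arXiv:2611.32694 (2026).
\bibitem{hl} M. Hochbruck and C. Lubich, SIAM J. Numer. Anal. \textbf{34}, 1911 (1997).
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, 1975), Chap.~X.
\bibitem{aw} H. Araki and E. J. Woods, J. Math. Phys. \textbf{4}, 637 (1963).
\bibitem{vega} I. de Vega and M.-C. Ba\~nuls, Phys. Rev. A \textbf{92}, 052116 (2015).
\bibitem{tlh} P. Talkner, E. Lutz, and P. H\"anggi, Phys. Rev. E \textbf{75}, 050102 (2007).
\bibitem{parklight} T. J. Park and J. C. Light, J. Chem. Phys. \textbf{85}, 5870 (1986).
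\bibitem{akhiezer} N. I. Akhiezer, \emph{The Classical Moment Problem} (Oliver and Boyd, 1965).
\bibitem{simon} B. Simon, Adv. Math. \textbf{137}, 82 (1998).
\bibitem{koosis} P. Koosis, \emph{The Logarithmic Integral I} (Cambridge University Press, 1988).
\bibitem{debranges} L. de Branges, Proc. Amer. Math. Soc. \textbf{10}, 825 (1959).
\end{thebibliography}
\end{document}
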